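\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Logarithmic excess charge in strong magnetic fields]
{Logarithmic excess charge of atoms\\ in very strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
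An atom of nuclear charge $Z$ in a homogeneous magnetic field $B\gg Z^3$ is known to bind at least $2Z-o(Z)$ electrons. Seiringer asked whether Lieb's upper bound $2Z+1$ remains true in a homogeneous field when $Z$ is large. We show that it fails, and that no constant can replace $1$: for all large $Z$ and all $B\ge B_0(Z)$ the atom binds at least $2Z+c\ln Z$ electrons. The result comes from the one-dimensional model with point interactions that describes the limit $B\to\infty$. In this model the screened nucleus has a zero-energy state and is penetrable. The charge fluctuating through it contributes a fixed amount to the excess on each of about $\ln Z$ length scales.
\end{abstract}

\maketitle

\section{Introduction and main results}

An atom with $N$ electrons and nuclear charge $Z$ in the magnetic field $(0,0,B)$ is described by the operator
\begin{equation}\label{Hmag}
 H=\sum_{i=1}^N\Big(\big[\boldsymbol\sigma_i\cdot(-i\nabla_i+\mathbf A(\mathbf x_i))\big]^2-\frac Z{|\mathbf x_i|}\Big)
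 +\sum_{i<j}\frac1{|\mathbf x_i-\mathbf x_j|}
\end{equation}
in $\bigwedge^NL^2(\Real^3;\mathbb C^2)$, where $\operatorname{curl}\mathbf A=(0,0,B)$. Let $E(N,Z,B)$ be the bottom of its spectrum, and let
\[
 N_c(Z,B)=\max\{N\colon E(N,Z,B)<E(N-1,Z,B)\}
\]
be the maximal number of bound electrons. For $B=0$ Lieb \cite{Lieb} proved that $N_c<2Z+1$. A strong field enhances binding: Lieb, Solovej and Yngvason \cite{LSY} showed that $\liminf N_c/Z\ge2$ as $Z\to\infty$ and $B/Z^3\to\infty$. Upper bounds that grow with $B$ were obtained by Brummelhuis and Ruskai \cite{BR} for a one-dimensional model, and by Seiringer \cite{Seiringer} and Nam \cite{Nam} for \eqref{Hmag}. The constant $2$ occurs both in \cite{Lieb} and in \cite{LSY}, and Seiringer \cite[after Theorem~2]{Seiringer} stated as an open problem whether $N_c<2Z+1$ holds in a homogeneous field, at least for large $Z$. We answer this question in the negative.

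The field confines the electrons to a thin tube, along which the regularized Coulomb potential acts as $\ln B$ times a $\delta$-function. The limit $B\to\infty$ therefore leads \cite{BSY,BD} to the Hamiltonian
\begin{equation}\label{hN}
 h_N=\sum_{i=1}^N\Big(-\frac{\partial^2}{\partial x_i^2}-Z\delta(x_i)\Big)+\sum_{i<j}\delta(x_i-x_j),
\end{equation}
defined by its quadratic form on $H^1(\Real^N)$. We write $e_N=e_N(Z)$ for the bottom of its spectrum, which is the same with and without Bose symmetry, and set $e_0=0$. The same operator describes cold bosons attracted by an impurity \cite{Brauneis}. For $N=2$ the critical charge is numerically close to $0.37$ \cite{Rosenthal,CDR}. As noted in \cite{BD}, Lieb's bound thus breaks down for some $Z<1/2$. For large $Z$ we know of no lower bound on $N_c$ better than $2Z-o(Z)$.

Our setting resembles that in the work of Golovaty \cite{Golovaty} on regularized Coulomb potentials perturbed by a shrinking core $\eps^{-2}U(x/\eps)$. He showed that the core is opaque in the limit unless it has a zero-energy solution and the logarithmic terms balance. In the penetrable case he found the coupling conditions by testing the inner problems against that solution. A similar core is formed by the screened nucleus. In Hartree theory the maximal ion of \eqref{hN} has the density \cite{LSY}
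\begin{equation}\label{rho}
 \rho(x)=\frac2{(|x|+a)^2},\qquad a=\frac2Z,\qquad \int_\Real\rho\,dx=2Z .
\end{equation}
The potential $-Z\delta+\rho$ has the form $a^{-2}U(x/a)$, and $\sqrt\rho$ is its zero-energy solution. We derive coupling conditions for the quantum fluctuations across this core, and show that they force additional binding.

\begin{thm}\label{ThmDelta}
There exist $c>0$ and $Z_0$ with the following property. For every real $Z\ge Z_0$ there is an integer $N\ge2Z+c\ln Z$ such that
\[
 e_N(Z)\le e_{N-1}(Z)-\ln Z .
\]
\end{thm}

\begin{rem}
The gain is invisible in the usual energy expansion. The energy $e_N$ is of order $Z^3$ and its first quantum correction is of order $Z^2$, whereas the theorem concerns differences of order $\ln Z$. We bridge this gap by an exact inequality for the ground state (Proposition~\ref{PropGap}).
\end{rem}

\begin{rem}
A formal Bogoliubov calculation suggests that the true excess is $\frac1{2\pi}\ln Z$ to leading order. We do not prove this, and we prove no upper bound. In particular, the conjecture that $N_c$ is bounded uniformly in $B$ (see \cite{BD}) is not decided here.
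\end{rem}

For the three-dimensional atom we obtain the following consequence.

\begin{thm}\label{ThmAtom}
Let $c$ and $Z_0$ be as in Theorem~\ref{ThmDelta}. For every $Z\ge Z_0$ there is $B_0(Z)$ such that
\[
 N_c(Z,B)\ge 2Z+c\ln Z\qquad\text{for all } B\ge B_0(Z).
\]
Hence the bound $N_c<2Z+1$ fails for every sufficiently large $Z$, and there is no constant $C$ such that $N_c\le 2Z+C$ for all $Z$ and $B$.
\end{thm}

\section{The one-dimensional atom:\\ penetrable and opaque nuclei}

This section contains the reduction of Theorem~\ref{ThmAtom} to Theorem~\ref{ThmDelta}, two elementary energy bounds, and an example which explains the role of penetrability. From now on $C$ denotes constants independent of $Z$ and $N$.

\subsection{Proof of Theorem~\ref{ThmAtom}}
Baumgartner, Solovej and Yngvason \cite{BSY} proved that, for fixed $N$ and $Z>0$,
\[
 \lim_{B\to\infty}\frac{E(N,Z,B)}{(\ln B)^2}=e_N(Z).
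\]
Apply this to $N$ and $N-1$, with $N$ taken from Theorem~\ref{ThmDelta}. We get $E(N,Z,B)<E(N-1,Z,B)$ for all large $B$. \qed

\subsection{Energy bounds}
For a configuration $x\in\Real^N$, let $n_\pm$ be the number of particles in $\Real_\pm$, and let $j_i$ be the number of particles strictly between $0$ and $x_i$. Put
\[
 m=n_+-n_-,\qquad m_i=m-\sgn x_i,\qquad F_i=\tfrac12\sgn(x_i)\,(Z-j_i)_+ .
\]
Note that $m_i$ does not depend on $x_i$. We also introduce
\[
 \psi_0=\exp\Big(-\frac Z2\sum_i|x_i|+\frac14\sum_{i<j}|x_i-x_j|\Big),\qquad d=\nabla\ln\psi_0 .
\]
Exponential functions of this kind go back to McGuire \cite{McGuire} and Gaudin \cite{Gaudin}; related ones are used for \eqref{hN} in \cite{BSY}. Ordering the particles, we find
\begin{gather}\label{dFormula}
 d_i=-\tfrac Z2\sgn x_i+\tfrac14\sum_{j\ne i}\sgn(x_i-x_j)=-\tfrac12\sgn(x_i)(Z-j_i)-\tfrac14m_i,\\
 \label{dSquare}
 |d|^2=\frac{NZ^2}4-\frac{N^2Z}8+\frac{N(N^2-1)}{48}+\frac Z8m^2 .
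\end{gather}
The potential in \eqref{hN} equals $\operatorname{div}d$, so that $h_N\psi_0=-|d|^2\psi_0$.

\begin{lem}\label{LemEnergy}
Let $Z\ge1$. Then $e_{\lfloor2Z\rfloor}\le-Z^3/6+CZ^2$. Moreover, for every $N$ and every real normalized $\psi\in H^1(\Real^N)$,
\begin{equation}\label{LowerBound}
 \sum_i\|(\partial_i+F_i)\psi\|^2+\frac1{12}\sum_\pm\int(Z-n_\pm)_+^3\psi^2\,dx
 \le\langle\psi,h_N\psi\rangle+\frac{Z^3}6+\frac{Z^2}2 .
\end{equation}
\end{lem}

\begin{proof}
If $N<2Z+1$, then $\psi_0\in H^1$, because $\sum_{i<j}|x_i-x_j|\le(N-1)\sum_i|x_i|$. With this trial function the first assertion follows from \eqref{dSquare}.

As a function of $x_i$, the quantity $F_i$ is piecewise constant, and $\partial_iF_i\ge Z\delta(x_i)-\frac12\sum_{j\ne i}\delta(x_i-x_j)$. Expanding the squares and integrating by parts gives
\begin{equation}\label{Squares}
 \sum_i\|(\partial_i+F_i)\psi\|^2\le\langle\psi,h_N\psi\rangle+\frac14\sum_\pm\int\sum_{0\le j<n_\pm}(Z-j)_+^2\,\psi^2\,dx .
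\end{equation}
The inner sum is at most $Z^2+\frac13Z^3-\frac13(Z-n_\pm)_+^3$.
\end{proof}

\subsection{An opaque nucleus}
Suppose that we drop the continuity of the wave function at $x_i=0$ and impose the Robin conditions $\partial_i\psi=\mp\frac Z2\psi$ at $x_i=\pm0$. The two half-lines decouple, and \eqref{Squares} still holds. For $n_\pm<Z+1$, Gaudin's function $\exp\big(-\frac12\sum_i(Z-j_i)|x_i|\big)$ makes both sides of \eqref{Squares} vanish. So $n$ particles on a half-line have the energy $-\frac14\sum_{j<n}(Z-j)_+^2$, and this atom binds exactly $2\lceil Z\rceil<2Z+2$ particles. The logarithm in Theorem~\ref{ThmDelta} is therefore due to the passage of particles through the nucleus.

\section{Proof of Theorem~\ref{ThmDelta}}

We shall bound $N-2Z$ from below by a sum of nonnegative numbers $q_k$, one for each gap between neighbouring particles. We then show that every dyadic block of indices $k$ in a range $Z^{1-\eps}\le k\le Z^{1-\eps/2}$, together with its neighbours, contributes a positive constant. Throughout, $Z$ is large.

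\subsection{The ground state and its logarithmic derivative}
Set $\kappa=\sqrt{\ln Z}$, and let $N$ minimize $e_N+\kappa^2N$. By Lemma~\ref{LemEnergy} a minimizer exists, and
\begin{equation}\label{Choice}
 e_N\le-\tfrac16Z^3+CZ^2,\qquad e_{N-1}\ge e_N+\kappa^2,\qquad e_{N+1}\ge e_N-\kappa^2 .
\end{equation}
It suffices to prove that $N\ge2Z+c\ln Z$, so we may assume $N\le2Z+\ln Z$. By the HVZ theorem $e_N$ is an eigenvalue. Its normalized eigenfunction $\psi>0$ is unique. Hence it is invariant under permutations and under $x\mapsto-x$.

The symbols $\EE$, $\PP$ and $\|\cdot\|_p$ will refer to the probability measure $\psi^2dx$. Let
\[
 \cE(G,G')=\EE[\nabla G\cdot\nabla G'],\qquad \cE(G)=\cE(G,G),
\]
and let $K\ge0$ be the operator of this Dirichlet form. We put
\begin{gather*}
 v=\nabla\ln\psi,\qquad y=v-d,\\
 A_i=y_i-\tfrac14m_i=v_i+\tfrac12\sgn(x_i)(Z-j_i),
\end{gather*}
where the last equality is \eqref{dFormula}. The function $u=\psi/\psi_0$ solves the equation $\Delta u+2d\cdot\nabla u+(|d|^2+e_N)u=0$, which has bounded coefficients. By Harnack's inequality and interior $L^p$ estimates, $y=\nabla\ln u$ is bounded and continuous, and $\nabla y$ is uniformly locally in $L^p$ for all $p<\infty$. This justifies the integrations by parts below.

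Denote by $X_1\ge X_2\ge\dots\ge X_N$ the ordered positions. Let $V_k$ and $Y_k$ be the values of $v_i$ and $y_i$ for the particle at $X_k$.

\begin{lem}\label{LemApriori}
We have
\begin{gather}\label{Apriori1}
 \EE|n_\pm-Z|^3\le CZ^2,\qquad \EE\sum_iA_i^2\le CZ^2,\qquad \EE\sum_iy_i^2\le CZ^{7/3},\\
 \label{Apriori2}
 |y_i|\le N/4,\qquad \PP(|x_i|>s\text{ for some }i)\le CZ^3e^{-\kappa s}.
\end{gather}
Next, let $\phi$ be bounded and continuous on $\Real$, with $\phi'$ and $\phi''$ bounded away from the origin, and let $\phi'(+0)-\phi'(-0)=2Z\phi(0)$. Then, for all bounded $G$ with $\cE(G)<\infty$,
\begin{equation}\label{Exact}
 \cE\big(G,\phi(x_i)y_i\big)=\EE\Big[GA_i\big(\phi''+2v_i\phi'\big)(x_i)+(A_i+y_i)\,\phi'(x_i)\,\partial_iG\Big],
\end{equation}
where $\phi''$ is the derivative outside the origin.
\end{lem}

\begin{proof}
From \eqref{LowerBound} and \eqref{Choice} we get $\EE(Z-n_\pm)_+^3\le CZ^2$ and $\EE\sum_i(v_i+F_i)^2\le CZ^2$. We also have $(n_\pm-Z)_+\le(Z-n_\mp)_++\ln Z$ and $|A_i-v_i-F_i|=\frac12(j_i-Z)_+$. This proves the first two bounds in \eqref{Apriori1}. They imply $\|m\|_2\le CZ^{2/3}$, and hence the third.

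By \eqref{dSquare}, the function $\operatorname{div}y+|y|^2+2d\cdot y+\frac Z8m^2$ is constant. We differentiate it with respect to $x_i$. The terms containing $\delta(x_i-x_j)$ cancel, because $y_i=y_j$ when $x_i=x_j$. (This cancellation also underlies the exchange operator formalism \cite{Poly}.) Since $\partial_i(m^2)=4m_i\delta(x_i)$, we obtain $\Delta y_i+2v\cdot\nabla y_i=2Z\delta(x_i)A_i$. In weak form,
\begin{equation}\label{yEquation}
 \cE(y_i,\Gamma)=-2Z\,\EE[\delta(x_i)A_i\Gamma].
\end{equation}
For $\Gamma=(y_i-N/4)_+$ this gives $\cE(\Gamma)+2Z\,\EE[\delta(x_i)\Gamma^2]\le0$, so $\Gamma=0$. By reflection, $|y_i|\le N/4$.

Now take $\Gamma=\phi(x_i)G$ in \eqref{yEquation}. As $\partial_iy_i=\partial_iA_i$, we find
\[
 \cE(G,\phi y_i)=-2Z\phi(0)\,\EE[\delta(x_i)A_iG]-\EE[G\phi'\partial_iA_i]+\EE[y_i\phi'\partial_iG].
\]
Integrate the middle term by parts. The jump of $\phi'$ cancels the first term, and \eqref{Exact} follows.

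Finally, \eqref{Choice} gives $h_N-e_N\ge\kappa^2-Z\delta(x_1)$. For $w=\min(e^{\kappa|x_1|/2},M)$ with $M\ge1$, we have $\langle w\psi,(h_N-e_N)w\psi\rangle=\cE(w)\le\frac14\kappa^2\,\EE w^2$. Therefore
\[
 \tfrac34\kappa^2\,\EE w^2\le Z\,\EE\,\delta(x_1)\le Z\,\EE|v_1|\le CZ^2 .
\]
Letting $M\to\infty$ proves the tail bound.
\end{proof}

\subsection{An exact inequality for the gaps}
For $1\le k<N$ we set
\[
 \gamma_k=X_k-X_{k+1},\qquad \Delta_k=Y_{k+1}-Y_k .
\]
On symmetric functions the form of $h_N$ can be computed in the sector $X_1>\dots>X_N$. Each face $\gamma_k=0$ belongs to two sectors, so there the interaction is the boundary term $\frac12\sum_k\delta(\gamma_k)$.

\begin{prop}\label{PropGap}
Let $\chi$ be a bounded symmetric function that vanishes for $X_{k+1}\le0$, and let $\EE[(1+\gamma_k^2)|\nabla\chi|^2]<\infty$. Then
\begin{equation}\label{Gap}
 \EE\big[\chi^2\Delta_k+\gamma_k|\nabla\chi|^2\big]\ge0 .
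\end{equation}
\end{prop}

\begin{proof}
Put $\Psi=\chi\psi$. For $s>0$ define a trial function in the sector by
\[
 \Psi_s(X)=\Psi(X_1+s,\dots,X_k+s,X_{k+1},\dots,X_N).
\]
Thus $\Psi_s$ is the translate of the part of $\Psi$ that lives on $\{\gamma_k>s\}$. The translation preserves the kinetic energy and all faces other than $\gamma_k=0$. It also preserves the attraction, since the shifted particles do not meet the nucleus where $\Psi_s\neq0$.

Let $\mathfrak e$ be the energy density of $\Psi$ for the form $h_N-e_N$, including the $\delta$-terms. Then
\[
 0\le\langle\Psi_s,(h_N-e_N)\Psi_s\rangle=\int_{\gamma_k>s}\mathfrak e+\frac12\int\delta(\gamma_k-s)\Psi^2 .
\]
Integration over $s$ yields $\int\gamma_k\mathfrak e+\frac12\EE\chi^2\ge0$. Testing the eigenvalue equation with $\gamma_k\chi^2\psi$, we get
\[
 \int\gamma_k\mathfrak e=\EE\big[\gamma_k|\nabla\chi|^2-\chi^2(V_k-V_{k+1})\big].
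\]
It remains to note that $V_k-V_{k+1}=\frac12-\Delta_k$ for $X_{k+1}>0$, by \eqref{dFormula}.
\end{proof}

Roughly speaking, $\EE Y_k$ increases with $k$. Its first value is tied to the excess charge.

\begin{lem}\label{LemFirst}
$-\EE Y_1\le\frac14(N-2Z)+C\kappa$.
\end{lem}

\begin{proof}
In the sector $X_0>X_1>\dots>X_N$ we take $\psi(X_1,\dots,X_N)e^{-\kappa(X_0-X_1)}$ as a trial function for $h_{N+1}$. We drop the attraction of the new particle and integrate over $X_0$. The result is
\[
 e_{N+1}\le e_N+2\kappa^2+2\kappa\,\EE V_1+\kappa .
\]
So $\EE V_1\ge-C\kappa$ by \eqref{Choice}. On the other hand, $V_1=Y_1-\frac Z2\sgn X_1+\frac14(N-1)$, and $\PP(X_1<0)\le C/Z$ by \eqref{Apriori1}.
\end{proof}

\subsection{Uniform bounds near the nucleus}
Let
\[
 \xi(x)=\int_0^x\rho\,ds=Z-\frac2{x+a},\qquad 0\le x\le\infty .
\]
Let $z_0<z_1<\dots$ be the positions of the particles in $\Real_+$, with $z_j=\infty$ for $j\ge n_+$. Put $\eta_j=j-\xi(z_j)$. For a function $g$ of compact support on $[0,\infty)$, we define $\hat g=g\circ\xi^{-1}$ on $[0,Z)$ and $\hat g=0$ on $[Z,\infty)$.

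\begin{lem}\label{LemConc}
Let $1\le R\le Z^{1/10}$.

\textup{(i)} $\EE\eta_j^2\le CZ(1-j/Z)^{-4}$ for $0\le j\le Z-2$.

\textup{(ii)} Let $S_R$ be the sum of $\eta_j^2$ over all $j$ with $\min(j,\xi(z_j))\le\xi(Ra)$. Then $\EE S_R\le CR^6Z^2$.

\textup{(iii)} If $g$ vanishes for $x\ge Ra$ and $|g'|\le CZ$ on $\Real_+$, then $|\hat g'|\le CR^2/Z$ and
\[
 \Big\|\sum_{x_i>0}g(x_i)-\int_0^\infty\rho g\,dx\Big\|_2\le CR^5Z^{1/2}.
\]
By reflection, the same bounds hold on $\Real_-$.
\end{lem}

\begin{proof}
(i) By \eqref{Apriori1}, the event $n_+\le j$ contributes at most $CZ^2/(Z-j)$. We now work on the event $n_+>j$. For each value of $n_+$, use the coordinates $s_0=z_0$, $s_r=z_r-z_{r-1}$. Summing $v_i=A_i-\frac12(Z-j_i)$ over the particles with $x_i\ge z_r$, we obtain
\[
 2\,\partial_{s_r}\ln\psi=-\lambda_r+b_r,\qquad \lambda_r=\tfrac12(Z-r)^2,
\]
where $|b_r|\le b:=2\sum_i|A_i|+\frac12(n_+-Z)^2+CZ$. From \eqref{Apriori1} and $N\le3Z$ it follows that $\|b\|_2\le CZ^{3/2}$. Let
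\[
 \bar z=\sum_{r\le j}\lambda_r^{-1},\qquad t=\frac{z_j-\bar z}{z_j+a},\qquad \varphi(z)=\frac{z-\bar z}{(z+a)^2}.
\]
For $r\le j$, integration by parts in $s_r$ gives
\[
 \EE\big[\varphi(z_j)+s_r\varphi'(z_j)+s_r\varphi(z_j)(b_r-\lambda_r)\big]=0 .
\]
We divide by $\lambda_r$ and sum over $r\le j$. Since $\sum_{r\le j} s_r=z_j$,
\[
 \EE t^2\le\lambda_j^{-1}\EE\big[z_j|\varphi'|+z_j|\varphi|b\big]
 \le\lambda_j^{-1}\EE\big[Z(\tfrac12+|t|)+|t|b\big].
\]
Hence $\EE t^2\le CZ^{-1}(1-j/Z)^{-4}$. Finally, $j\le\xi(\bar z)\le j+1$ and $|\xi(z_j)-\xi(\bar z)|\le Z|t|$.

(ii) Put $J=\lceil Z-Z/(2R+2)\rceil$. For $j\le J$ we use (i). If an index $j>J$ occurs in $S_R$, then $j<N$ and $z_J\le z_j\le Ra$. In this case $\eta_J\ge Z/(2R+2)$, so $|\eta_j|\le3Z\le CR\,\eta_J$. Now apply (i) to $\eta_J$.

(iii) We have $|\hat g'|=|g'|/\rho\le CR^2/Z$ and $g(z_j)=\hat g(j-\eta_j)$. Therefore $\sum_j|g(z_j)-\hat g(j)|\le CR^2Z^{-1/2}S_R^{1/2}$. Also $\sum_j\hat g(j)=\int_0^\infty\rho g\,dx+O(R^2)$.
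\end{proof}

The ground state transform of $-\partial_x^2-Z\delta+\rho$ by its zero-energy solution is $-T$, where
\[
 T\phi=\rho^{-1}(\rho\phi')'=\phi''-\frac{2\sgn x}{|x|+a}\,\phi'\qquad(x\ne0).
\]
If we write $\eta^{(i)}=j_i-\xi(|x_i|)$, then
\begin{equation}\label{Drift}
 2v_i=-\frac{2\sgn x_i}{|x_i|+a}+2A_i+\sgn(x_i)\,\eta^{(i)} .
\end{equation}

We next choose the cut-off functions in Proposition~\ref{PropGap}. Let $\tilde n=\sum_i\min(1,(x_i/a)_+)\le n_+$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,\frac1{10}]$ and $1$ on $[\frac15,\infty)$. Define
\[
 \chi_k=\chi\Big(\frac{\tilde n-k}Z\Big),\qquad
 q_k=\EE\big[\chi_k^2\Delta_k+\gamma_k|\nabla\chi_k|^2\big],\qquad 1\le k<N .
\]
If $\chi_k\neq0$, then $X_{k+1}>0$. Hence $q_k\ge0$.

\begin{prop}\label{PropSum}
$\sum_kq_k\le\frac14(N-2Z)+C\kappa$.
\end{prop}

\begin{proof}
Let $\Xi=n_+-\tilde n-(1-\ln2)Z$. Lemma~\ref{LemConc}(iii) with $g=(1-x/a)_+$ gives $\|\Xi\|_2\le CZ^{1/2}$. Consider the event
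\[
 \Omega=\big\{|n_+-Z|\le Z/100,\ \ |\Xi|\le Z/100,\ \ z_{\lceil0.6Z\rceil}\le2a\big\}.
\]
Since $\xi(2a)=2Z/3$, we have $\PP(\Omega^c)\le C/Z$.

Set $\chi_0=1$, $\chi_N=0$ and $p_k=\chi_{k-1}^2-\chi_k^2$. Then $p_k\ge0$ and $\sum_k p_k=1$. On $\Omega$, both $p_k$ and $\nabla\chi_k$ vanish unless $0.39Z\le n_+-k\le0.52Z$, and then $0<X_{k+1}\le X_k\le2a$. Everywhere $|\nabla\chi_k|^2\le CZ^{-2}Na^{-2}\le CZ$. By the tail bound in \eqref{Apriori2},
\[
 \EE[(X_1)_+\one_{\Omega^c}]\le5\kappa\,\PP(\Omega^c)+CZ^{-2}.
\]
Consequently
\begin{equation}\label{Cost}
 \sum_k\EE[\gamma_k|\nabla\chi_k|^2]\le CZ\big(2a+\EE[(X_1)_+\one_{\Omega^c}]\big)\le C\kappa .
\end{equation}

Summation by parts gives $\sum_k\chi_k^2\Delta_k=-Y_1+\sum_kp_kY_k$. In view of \eqref{Cost} and Lemma~\ref{LemFirst}, it remains to show that $\EE\sum_kp_kY_k=O(1)$. Let $k(i)$ be the index for which $X_{k(i)}=x_i$. Since $\EE m=0$, it is enough to prove
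\begin{equation}\label{MeanA}
 \EE\sum_ip_{k(i)}A_i=O(1).
\end{equation}
Put $\beta(x)=(\chi^2)'\big(\xi(x)/Z-1+\ln2\big)$ for $x>0$, and $\beta(x)=0$ for $x\le0$. The support of $\beta$ lies in $(0,2a)$. For $x_i>0$ we have $k(i)=n_+-j_i$. So on $\Omega$,
\[
 |p_{k(i)}-Z^{-1}\beta(x_i)|\le CZ^{-2}\big(1+|\eta^{(i)}|+|\Xi|\big)\one(0<x_i\le2a).
\]
By \eqref{Apriori1}, Lemma~\ref{LemConc}(ii) and the Schwarz inequality, replacing $p_{k(i)}$ by $Z^{-1}\beta(x_i)$ on $\Omega$ changes \eqref{MeanA} by $O(1)$. The event $\Omega^c$ contributes $O(1)$ as well, because $|A_i|\le CZ$.

Let $\phi$ be the odd function with $\phi'(x)=-\rho(x)^{-1}\int_{|x|}^\infty\rho\beta\,ds$. Then $T\phi(x)=\beta(x)-\beta(-x)$ and $|\phi'|\le Ca\,\one(|x|\le2a)$. Use \eqref{Exact} with $G=1$, together with \eqref{Drift} and reflection symmetry. We obtain
\[
 2\Big|\EE\sum_i\beta(x_i)A_i\Big|\le\EE\sum_i|\phi'(x_i)|\,|A_i|\big(2|A_i|+|\eta^{(i)}|\big)\le CZ .
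\]
This proves \eqref{MeanA}.
\end{proof}

\subsection{Coupling conditions for the fluctuations}
Fix a small absolute constant $\eps>0$, and let
\[
 R=Z^{2\eps},\qquad Z^{1-\eps}\le l\le Z^{1-\eps/2}.
\]
We write $P\lesssim Q$, or $P=O_*(Q)$, if $|P|\le Z^{C\eps}Q$ for large $Z$, with $C$ independent of $\eps$. This notation is used finitely many times, so we can choose $\eps$ so small that every term $O_*(Z^{5/6})$ below is $o(l)$. All estimates are uniform in $l$.

Let $\cT$ be the class of even continuous functions $g$ that vanish for $|x|\ge Ra$ and satisfy $|g^{(n)}|\le C_nZ^n$ on $\Real_+$ for all $n\ge0$. For such $g$ we put
\[
 \cY(g)=\sum_ig(x_i)y_i,\qquad \cA(g)=\sum_ig(x_i)A_i,\qquad \cN(g)=\sum_i\int_0^{x_i}g\,ds .
\]
Lemma~\ref{LemConc}(iii) and the bound $\|m\|_2\le CZ^{2/3}$ show that
\begin{equation}\label{YA}
 \Big\|\cY(g)-\cA(g)-\frac m2\int_0^\infty\rho g\,dx\Big\|_1\lesssim Z^{7/6}.
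\end{equation}

A symmetric function $G$ is called \emph{admissible} if $\|G\|_\infty\lesssim Z^{-1/2}$ and $\cE(G)\le Cl$. For $\lambda>0$ the operator $\lambda(K+\lambda)^{-1}$ is Markovian and does not increase $\cE$. Hence this operator and $K(K+\lambda)^{-1}$ both preserve admissibility.

\begin{lem}\label{LemLinear}
\textup{(i)} If $f\in\cT$, then
\[
 K\cN(f)+\cN(Tf)=\big(Zf(0)-f'(+0)\big)m-2\cY(f)+r,\qquad \|r\|_1\lesssim Z^{7/6}.
\]
\textup{(ii)} If $\phi\in\cT$, $\phi'(+0)=Z\phi(0)$ and $G$ is admissible, then
\[
 \cE(G,\cY(\phi))=\EE\Big[G\Big(\cY(T\phi)+\tfrac14Z^2\phi'(+0)\,m\Big)\Big]+O_*(Z^{8/3}).
\]
\end{lem}

\begin{proof}
(i) We start from $-K\cN(f)=\sum_i(f'+2v_if)(x_i)$ and insert \eqref{Drift}. Let $\Phi(x)=\int_x^\infty\rho f\,ds$ for $x\ge0$, so that $\hat\Phi'=-\hat f$. By Taylor's formula,
\[
 \Big|\sum_jf(z_j)\eta_j-\sum_j\Phi(z_j)+\sum_j\hat\Phi(j)\Big|\le CR^2Z^{-1}S_R .
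\]
The particles in $\Real_-$ give the same expression with the opposite sign, so the constants $\sum_j\hat\Phi(j)$ cancel. Up to an error $O_*(Z)$ in $L^1$, we therefore have
\[
 -K\cN(f)=\sum_i\sgn(x_i)\,w(|x_i|)+2\cA(f),\qquad w=f'-\frac{2f}{x+a}+\Phi .
\]
Here $w'=Tf$ and $w(0)=f'(+0)-Zf(0)+\int_0^\infty\rho f\,dx$. So the sum equals $\cN(Tf)+w(0)m$, and (i) follows from \eqref{YA}.

(ii) Sum \eqref{Exact} over $i$ and insert \eqref{Drift}. The main term is $\EE[G\cA(T\phi)]$. By \eqref{Apriori1} and Lemma~\ref{LemConc}(ii), the remaining terms are bounded by
\[
 CZ\|G\|_\infty\,\EE\sum_{|x_i|\le Ra}|A_i|\big(|A_i|+|\eta^{(i)}|\big)+CZ\cdot Z^{7/6}\,\cE(G)^{1/2}\lesssim Z^{8/3}.
\]
Now apply \eqref{YA} to $Z^{-2}T\phi\in\cT$, and use $\int_0^\infty\rho\,T\phi\,dx=-\frac12Z^2\phi'(+0)$.
\end{proof}

We write $\tau=l(|x|+a)$, and say that $g\in\cT$ is \emph{of type $l$} if $|g|\le C\tau^2e^{-\tau/2}$. Let
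\[
 D_l=\sum_k\min\Big(\frac lk,\frac{k^2}{l^2}\Big)q_k,\qquad
 \cR_1=(K+l^2)^{-1},\qquad \cR_2=(K+4l^2)^{-1}.
\]

\begin{lem}\label{LemDual}
Let $G$ be admissible, let $g$ be of type $l$, and let $0<t\le1$.

\textup{(i)} If $g=0$ for $|x|\le7a$ and $\int_0^\infty\rho g\,dx=0$, then
\[
 |\EE[G\,\cY(g)]|\le Cl\big(D_l/t+t\big)+o(l).
\]

\textup{(ii)} For every $g$ of type $l$, the same bound holds for $|\EE[(K\cR_2G)\,\cY(g)]|$.
\end{lem}

\begin{proof}
(i) By reflection, it suffices to treat the part $\cY_+$ of $\cY(g)$ with $x_i>0$. Extend $\hat g$ by zero to $\Real_-$, and put $\Theta(k)=\int_{Z-k}^\infty\hat g\,ds$. This function vanishes unless $Z/(2R)<k<Z/8$. The relation $\xi(x)=Z-k$ means $\tau=2l/k$, and $\rho\,dx=2l\tau^{-2}d\tau$. Hence
\begin{equation}\label{Theta}
 |\Theta(k)|\le Cl\min\big(l/k,\;k^2/l^2\big).
\end{equation}

In $\cY_+=\sum_{k\le n_+}g(X_k)Y_k$ we replace $g(X_k)=\hat g(n_+-k-\eta_{n_+-k})$ first by $\hat g(n_+-k)$, which vanishes for $k>n_+$. Then we replace it by $\hat g(Z-k)$, and then by $\Theta(k)-\Theta(k-1)$. The total error is at most
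\[
 CR^2Z^{-1}\Big(S_R^{1/2}+N^{1/2}\big(|n_+-Z|+1\big)\Big)\Big(\sum_iy_i^2\Big)^{1/2},
\]
which is $O_*(Z^{4/3})$ in $L^1$. Thus $\EE[G\cY_+]=\EE[GU]+O_*(Z^{5/6})$, where
\[
 U=\sum_k\big(\Theta(k)-\Theta(k-1)\big)Y_k=-\sum_k\Theta(k)\Delta_k,\qquad \|U\|_2\le CZ^{5/3}.
\]

Let $k_*=\lceil Z/3\rceil$, let $j$ run over the powers of two in $[Z/(4R),Z/8]$, and set
\[
 \vartheta=\Big(\min\Big\{1,\ \ 2X_{k_*}/a-2,\ \ \min_j\,(2-jX_j/4)\Big\}\Big)_+ .
\]
Recall that $X_k=z_{n_+-k}$ and that $z_r$ increases with $r$. So \eqref{Apriori1}, Lemma~\ref{LemConc}(i) and Chebyshev's inequality show the following. For $Z/(4R)\le k\le Z/2$ we have $X_k>0$ and $|\xi(X_k)-Z+k|\le k/10$ outside an event of probability $O_*(Z^{-1})$. Hence $\PP(\vartheta\ne1)\lesssim Z^{-1}$. Since $|\nabla\vartheta|\le CZ$, it follows that
\[
 \cE(\vartheta G)\le Cl,\qquad |\EE[(1-\vartheta)GU]|\lesssim Z^{2/3}.
\]
On the set $\{\vartheta>0\}$ we have $\tilde n\ge Z/3$, and so $\chi_k=1$ for $k\le Z/8$. On this set also $\sum_{j\le k<2j}\gamma_k\le8/j$, whence $\sum_k|\Theta(k)|\gamma_k\le C$ by \eqref{Theta}.

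For $Z/(2R)<k<Z/8$, apply Proposition~\ref{PropGap} to the functions $(\chi_k^2\pm t\vartheta G)^{1/2}$. As $\|G\|_\infty\le\frac12$, we obtain
\[
 |\EE[\vartheta G\Delta_k]|\le\frac{q_k}t+\frac t2\,\EE\big[\gamma_k|\nabla(\vartheta G)|^2\big].
\]
Multiplying by $|\Theta(k)|$ and summing over $k$ proves (i).

(ii) Fix a smooth bump $\omega\ge0$ with support in $[8,9]$. Fix also a smooth function $\zeta$ equal to $1$ on $[0,8]$ and to $0$ on $[9,\infty)$. We write $g=g_0+g_1+g_2$, where
\[
 g_0=\alpha_0\,\omega(l|x|),\qquad g_2=g\,\zeta(|x|/a)-\alpha_2\,\omega(|x|/a).
\]
The constants are chosen so that $\int\rho g_0\,dx=\int\rho g\,dx$ and $\int\rho g_2\,dx=0$. Then $|\alpha_0|\le C$ and $|g_2|\le C(l/Z)^2$. The function $g_1$ satisfies the assumptions of (i), and $K\cR_2G$ is admissible, so $g_1$ gives a term of the required size.

For $g_0$, Lemma~\ref{LemLinear}(ii) yields
\[
 \EE[(K\cR_2G)\,\cY(g_0)]=\EE\big[(l^2\cR_2G)\,\cY(l^{-2}Tg_0)\big]+O_*(Z^{2/3}),
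\]
and (i) applies to $l^{-2}Tg_0$.

For $g_2$ we use \eqref{YA} to replace $\cY(g_2)$ by $\cA(g_2)$, at the cost of $O_*(Z^{2/3})$. By \eqref{Apriori1}, $\|\cA(g_2)\|_2\le C(l/Z)^2Z^{3/2}$. By the spectral theorem, $\|K\cR_2G\|_2\le l^{-1}\cE(G)^{1/2}\le Cl^{-1/2}$. The product is at most $Cl(l/Z)^{1/2}=o(l)$.
\end{proof}

\subsection{End of the proof}
We claim that there is an absolute constant $c_0>0$ such that
\begin{equation}\label{Claim}
 D_l\ge c_0\qquad\text{for }Z^{1-\eps}\le l\le Z^{1-\eps/2}.
\end{equation}

For $k\in\{l,2l\}$, the function
\[
 f_k(x)=\frac{\big(1+k(|x|+a)\big)e^{-k|x|}}{1+ka+k^2a^2/2}
\]
solves $Tf_k=k^2f_k$ and satisfies $Zf_k(0)-f_k'(+0)=Z$. Also $f_k=1+O(\tau^2)$ for bounded $\tau$. We cut $f_k$ off smoothly on $Ra/2\le|x|\le Ra$ and keep the same notation. On this interval $k|x|\ge Z^\eps$, so the resulting error in the equation is smaller than any power of $Z^{-1}$. Now $f_k\in\cT$, and Lemma~\ref{LemLinear}(i) gives
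\begin{equation}\label{Forward}
 (K+k^2)\cN(f_k)=Zm-2\cY(f_k)+r_k,\qquad\|r_k\|_1\lesssim Z^{7/6}.
\end{equation}

The function $f=f_l-f_{2l}$ is of type $l$. Let $G$ be admissible. We pair \eqref{Forward} with $K(K+k^2)^{-1}G$, subtract the two identities, and use $\cR_1-\cR_2=3l^2\cR_1\cR_2$. This leads to
\begin{equation}\label{Pairing}
 \cE(G,\cN(f))=-2\,\EE[(K\cR_2G)\,\cY(f)]+\EE\big[G'\big(Zm-2\cY(f_l)\big)\big]+O_*(Z^{2/3}),
\end{equation}
where $G'=K\cR_2(3l^2\cR_1G)$ is admissible and lies in the domain of $K$.

Neither $Zm$ nor $\cY(f_l)$ is covered by Lemma~\ref{LemDual}. We combine them by means of the solution $(|x|+a)^2$ of the inner problem $T\phi=-2$, $\phi'(+0)=Z\phi(0)$. Let $\phi=\tau^2\zeta(l|x|)$, with $\zeta$ as above. This function is of type $l$, and $\frac14Z^2\phi'(+0)=l^2Z$. Near the origin $T\phi=-2l^2$, so the function $g=-l^{-2}T\phi-2f_l$ is also of type $l$. By Lemma~\ref{LemLinear}(ii),
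\[
 \EE\big[G'\big(Zm-2\cY(f_l)\big)\big]=\EE[G'\,\cY(g)]+\EE\big[(l^{-2}KG')\,\cY(\phi)\big]+O_*(Z^{2/3}).
\]
Here $l^{-2}KG'=K\cR_2(3K\cR_1G)$. Thus all three terms obtained from \eqref{Pairing} have the form treated in Lemma~\ref{LemDual}(ii), and
\begin{equation}\label{Upper}
 |\cE(G,\cN(f))|\le Cl(D_l/t+t)+o(l),\qquad0<t\le1 .
\end{equation}

It remains to choose $G$. Let $f^0(s)=(1+s)e^{-s}-(1+2s)e^{-2s}$. Since $s^{-2}f^0(s)$ is not constant, there is $\sigma_0\in C_0^\infty(\Real_+)$ with
\[
 \int_0^\infty\sigma_0\,ds=0,\qquad\int_0^\infty s^{-2}f^0\sigma_0\,ds=1 .
\]
Put $\sigma(x)=\sigma_0(l|x|)$ and $W=\cN(\sigma)$. The primitive of $\sigma$ is odd and has compact support, so Lemma~\ref{LemConc}(iii) gives $M:=2\|W\|_2\lesssim Z^{-1/2}$. Let $G=\max(-M,\min(W,M))$. By the same lemma, $\cE(G)\le\EE\sum_i\sigma(x_i)^2\le Cl$, so $G$ is admissible.

We have $\PP(|W|<M)\ge\frac34$. Since $la\to0$, we also have $\int_\Real\rho f\sigma\,dx=(4+o(1))l$. Using Lemma~\ref{LemConc}(iii) once more, we find
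\[
 \cE(G,\cN(f))=\EE\Big[\one(|W|<M)\sum_i(f\sigma)(x_i)\Big]\ge(3-o(1))\,l .
\]
Comparison with \eqref{Upper}, for a small fixed $t$, proves \eqref{Claim}.

Finally, we sum \eqref{Claim} over the powers of two $l$ in $[Z^{1-\eps},Z^{1-\eps/2}]$. There are at least $\frac\eps2\ln Z$ of them, and $\sum_l\min(l/k,k^2/l^2)\le C$ for every $k$. Since $q_k\ge0$, we get $\sum_kq_k\ge c_1\ln Z$ with an absolute constant $c_1>0$. By Proposition~\ref{PropSum},
\[
 N\ge2Z+4c_1\ln Z-C\sqrt{\ln Z}.
\]
Together with \eqref{Choice}, this proves Theorem~\ref{ThmDelta}. \qed

\end{document}
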